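\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The block idempotents of the periplectic Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Barbier, Cox and De Visscher, of the blocks of the periplectic Brauer algebra in odd characteristic. The proof also covers characteristics zero and two.
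\end{abstract}

\maketitle

\section{Introduction}

The periplectic Brauer algebra $A_n$ is a diagram algebra which Moon \cite{Moon} introduced in the invariant theory of the periplectic Lie superalgebra. Kujawa and Tharp \cite{KT} realised it as a signed version of the Brauer algebra with parameter zero, and classified its simple modules. Coulembier \cite{Cou} showed that if the characteristic $p$ is zero or greater than $n$, then the blocks are labelled by $2$-cores, that is, by the staircases $\rho_r=(r,r-1,\dots,1)$. Rui and Song \cite{RS} treated a $q$-analogue in quantum characteristic greater than $n$.

The blocks for every odd $p$ were found by Barbier, Cox and De Visscher \cite{BCD}. Their answer can be put as follows: a staircase $\rho_r$ with $r\ge2$ keeps a block of its own when $n-\binom{r-1}{2}<p$, and all other staircases fall into a single block. To separate the blocks, they control the Cartan matrix. This takes localisation functors, a BGG reciprocity twisted by the Mullineux map, and an analysis of paths of partitions based on Coulembier's Murphy bases for the standard modules. To join blocks, they reduce some of Coulembier's decomposition multiplicities modulo $p$ and then distinguish three cases.

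In this paper we separate the blocks by writing down their idempotents. These are symmetric polynomials in the Jucys--Murphy elements. They are central because a cup or a cap changes the multiset of eigenvalues of these elements only by a pair $\{a,a+1\}$. No projective modules, Murphy bases or decomposition numbers of $A_n$ are needed. The proof rests on the defining relations of the diagram category and on three classical facts about symmetric groups, and it uses no result of \cite{BCD} or \cite{Cou}. It also recovers Coulembier's theorem, and it covers the case $p=2$, which \cite{BCD} excludes (Theorem~\ref{main}).

Several of the ideas come from earlier work. Building block idempotents from symmetric polynomials goes back to Murphy's proof of Nakayama's conjecture \cite{Mur}. The Jucys--Murphy elements of $A_n$ and their relations are due to Coulembier \cite[Section 6]{Cou}; see \cite{CP,CE,VW} for affine and categorical versions. The pairing of adjacent residues and the alternating count of contents are also his, as is the linking of partitions which differ by a domino. The device of moving a rim $p$-hook into the first row is from \cite{BCD}. Our contribution is the direct construction of the idempotents in characteristic $p$ (Lemmas~\ref{central}, \ref{weights} and~\ref{unique}), together with a choice of rim hook which removes the case distinction (Proposition~\ref{merge}).

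Sections~\ref{sec:alg} and~\ref{sec:sym} collect what we need about $A_n$ and about symmetric groups. In Section~\ref{sec:std} we describe how a central idempotent acts on the standard modules, and in Section~\ref{sec:JM} we construct central idempotents. The blocks are determined in Section~\ref{sec:blocks}.

Throughout, $n\ge1$ and $k$ is a field of characteristic $p\ge0$. We assume that $k$ is algebraically closed only where we say so.

\section{The periplectic Brauer algebra}\label{sec:alg}

An \emph{$(m,t)$-diagram} is a perfect matching of $m$ northern and $t$ southern nodes. An edge is a \emph{cup} if both its ends are northern, a \emph{cap} if both are southern, and a \emph{propagating line} otherwise. Let $\cA(m,t)$ be the vector space with these diagrams as a basis. The product $\cA(l,m)\times\cA(m,t)\to\cA(l,t)$ stacks the first diagram on the second. The result is zero if a closed loop appears, and is otherwise the stacked diagram multiplied by a sign defined in \cite{KT}. The \emph{periplectic Brauer algebra} is $A_n=\cA(n,n)$. All structure constants are $0$ or $\pm1$, so the construction makes sense over $\ZZ$ and hence over any field.

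For $1\le i<m$ let $s_i\in\cA(m,m)$, $u_i\in\cA(m,m-2)$ and $c_i\in\cA(m-2,m)$ be the diagrams with a crossing, a cup and a cap respectively in positions $i,i+1$, and with non-crossing propagating lines elsewhere. Put $\eps_i=u_ic_i$.

All that we need about the signs is contained in \cite[Theorem 3.2.1]{KT}. The spaces $\cA(m,t)$ form a monoidal supercategory, in which the $s_i$ are even and the $u_i,c_i$ are odd. In particular the even elements $s_j$ and $\eps_j$ pass, without a sign, any generator placed on other strands. The $s_i$ generate the group algebra $\HH_m=k\fS_m$, and
\begin{equation}\label{rel}
\begin{gathered}
s_iu_i=u_i,\qquad c_is_i=-c_i,\qquad c_iu_i=0,\qquad c_iu_{i+1}=1,\qquad c_{i+1}u_i=-1,\\
s_{i+1}u_i=s_iu_{i+1},\qquad c_is_{i+1}=c_{i+1}s_i.
\end{gathered}
\end{equation}
The last two relations let a strand slide over a cup or a cap. Thus if $w\in\fS_m$ has $w(i)=j$ and $w(i+1)=j+1$, and induces $w'\in\fS_{m-2}$ on the other strands, then
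\begin{equation}\label{slide}
wu_i=u_jw',\qquad c_jw=w'c_i.
\end{equation}

The algebra $A_m$ is generated by the $s_i$ and the $\eps_i$. The diagrams with a cup span the ideal generated by the $\eps_i$, and the quotient by this ideal is $\HH_m$. We view $\HH_m$-modules as $A_m$-modules through this quotient.

\section{Partitions and the symmetric group}\label{sec:sym}

\subsection*{Partitions}
We use the language of hooks and cores from \cite[Chapter 2]{JK}. A \emph{domino} is a rim $2$-hook. Removing dominoes from a partition for as long as possible leaves its $2$-core, which is a staircase $\rho_r$ with $r\ge0$. The box in row $i$ and column $j$ has \emph{content} $j-i$, and its \emph{residue} is the image of $j-i$ in $k$. We write $\res(\lambda)$ for the multiset of residues of $\lambda$, and $+$ for the union of multisets.

An \emph{adjacent pair} is a multiset $\{a,a+1\}$ with $a\in k$. Let $\cD_r$ be the set of multisets obtained from $\res(\rho_r)$ by adding finitely many adjacent pairs, possibly none. The residues of a domino form an adjacent pair, so
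\begin{equation}\label{core}
\res(\lambda)\in\cD_r\quad\text{whenever $\lambda$ has $2$-core $\rho_r$.}
\end{equation}

\subsection*{The symmetric group}
For $\lambda\vdash t$ let $S^\lambda$ be the dual Specht module of $\HH_t$, as in \cite[Chapter 3]{Mat}. It is obtained from a $\ZZ\fS_t$-lattice by extension of scalars. We use the following classical results.

\begin{itemize}
\item[(S1)] Each $S^\lambda$ lies in a single block of $\HH_t$, and each block contains some $S^\lambda$. If $p>0$, partitions of $t$ with the same $p$-core lie in the same block (Nakayama's conjecture, \cite[6.1.21]{JK}).
\item[(S2)] Put $L_j=\sum_{i<j}(i,j)$. If $f$ is a symmetric polynomial, then $f(L_1,\dots,L_t)$ acts on $S^\lambda$ as the scalar $f(\res(\lambda))$; see \cite{Juc,Mur}.
\item[(S3)] Let $\lambda\vdash t$ and $\mu\vdash t+2$. Over $\QQ$, the restriction of $S^\mu$ to $\fS_t\times\fS_2$ contains $S^\lambda\boxtimes\triv$ (respectively $S^\lambda\boxtimes\sgn$) if and only if $\mu$ is obtained from $\lambda$ by adding two boxes in different columns (respectively rows). This is Pieri's rule \cite[Section 2.8]{JK}.
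\end{itemize}

\section{Standard modules and central idempotents}\label{sec:std}

Let $\Lambda_n$ be the set of partitions of $n,n-2,n-4,\dots$. Let $V(m,t)$ be the quotient of $\cA(m,t)$ by the span of the diagrams with a cap. Let $V^{\op}(m,t)$ be the quotient of $\cA(t,m)$ by the span of the diagrams with a cup. These are free as a right and a left $\HH_t$-module respectively, on the diagrams whose propagating lines do not cross. For $\lambda\vdash t$ the left and right \emph{standard modules} of $A_m$ are
\[
W_m(\lambda)=V(m,t)\otimes_{\HH_t}S^\lambda,\qquad
W^{\op}_m(\lambda)=(S^\lambda)^*\otimes_{\HH_t}V^{\op}(m,t),
\]
where the linear dual $(S^\lambda)^*$ carries its natural right action. Multiplication by an element of $\cA(l,m)$ maps $W_m(\lambda)$ to $W_l(\lambda)$, and similarly on the right.

\begin{lemma}\label{scalar}
Let $z$ be a central idempotent of $A_n$.
\begin{enumerate}
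\item For each $\lambda\in\Lambda_n$, it acts on $W_n(\lambda)$ and on $W_n^{\op}(\lambda)$ by the same scalar $z(\lambda)\in\{0,1\}$.
\item If $p>0$ and $\lambda,\mu\in\Lambda_n$ have the same size and the same $p$-core, then $z(\lambda)=z(\mu)$.
\item If $z\ne0$, then $z(\lambda)=1$ for some $\lambda\in\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_t\subseteq A_n$ be the span of the diagrams with at most $t$ propagating lines, where $t\in\{n,n-2,\dots\}$. Let $(a_i)$ and $(b_j)$ be the above $\HH_t$-bases of $V(n,t)$ and $V^{\op}(n,t)$. Up to sign, the products $a_iwb_j$ with $w\in\fS_t$ list each diagram with exactly $t$ propagating lines once. So they form a basis of $J_t/J_{t-2}$.

Write $za_i=\sum_l a_lf_{li}$ and $b_jz=\sum_l g_{jl}b_l$ with $f_{li},g_{jl}\in\HH_t$, and compare coefficients in $za_iwb_j=a_iwb_jz$. This shows that $f_{li}=0$ for $l\ne i$, that $g_{jl}=0$ for $l\ne j$, and that $f_{ii}w=wg_{jj}$ for all $i,j,w$. Hence all the $f_{ii}$ and $g_{jj}$ equal one central element $\zeta_t\in\HH_t$, which is idempotent because $z$ is.

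For $\lambda\vdash t$, it follows that $z$ acts on both standard modules through the action of $\zeta_t$ on $S^\lambda$. Now (S1) gives (1) and (2). If every $z(\lambda)$ is zero, then every $\zeta_t$ is zero by (S1), and so $zJ_t\subseteq J_{t-2}$ for all $t$. Then $z$ is nilpotent, and $z=0$.
\end{proof}

By Lemma~\ref{scalar}, each $\lambda\in\Lambda_n$ determines a block $B_n(\lambda)$ of $A_n$, namely the one whose idempotent $z$ has $z(\lambda)=1$, and every block arises in this way. We write $\lambda\sim\mu$ if $B_n(\lambda)=B_n(\mu)$. Equivalently, $z(\lambda)=z(\mu)$ for every central idempotent $z$. The simple module which \cite{BCD} denotes by $L_n(\lambda)$ is a quotient of $W_n(\lambda)$, so $B_n(\lambda)$ has the same meaning here as there.

\section{Jucys--Murphy elements}\label{sec:JM}

For distinct $j,l\in\{1,\dots,m\}$ put $\Omega_{jl}=w(s_1+\eps_1)w^{-1}\in A_m$, where $w\in\fS_m$ has $w(1)=j$ and $w(2)=l$. This does not depend on the choice of $w$, and $\Omega_{i,i+1}=s_i+\eps_i$ by \eqref{slide}. The \emph{Jucys--Murphy elements} are
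\[
x_j=\sum_{l<j}\Omega_{lj}\qquad(1\le j\le m).
\]
The image of $x_j$ in $\HH_m$ is $L_j$. The following relations are known \cite{Cou,CE,VW}, and we include the short verification.

\begin{lemma}\label{JM}
The elements $x_j$ commute with each other. Moreover:
\begin{enumerate}
\item $x_{i+1}=s_ix_is_i+s_i+\eps_i$, and $s_ix_j=x_js_i$ for $j\ne i,i+1$;
\item $x_ju_i=u_ix_j$ and $c_ix_j=x_jc_i$ for $j<i$;
\item $x_ju_i=u_ix_{j-2}$ and $c_ix_j=x_{j-2}c_i$ for $j>i+1$;
\item $(x_{i+1}-x_i)u_i=u_i$ and $c_i(x_{i+1}-x_i)=-c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $w\Omega_{jl}w^{-1}=\Omega_{w(j)w(l)}$. If $j,l\notin\{i,i+1\}$, then $\Omega_{jl}$ passes $u_i$ and $c_i$, with its strands renumbered, by \eqref{slide} and evenness. This gives (2).

For the other terms we use $\Omega_{13}=s_1\Omega_{23}s_1=s_2\Omega_{12}s_2$ and \eqref{rel}:
\begin{alignat*}{2}
(\Omega_{13}+\Omega_{23})u_1&=(s_1+1)\Omega_{23}u_1&&=(s_1+1)(s_1-1)u_2=0,\\
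c_1(\Omega_{13}+\Omega_{23})&=c_1\Omega_{23}(1-s_1)&&=c_2(s_1+1)(1-s_1)=0,\\
(\Omega_{13}-\Omega_{12})u_2&=(s_2-1)\Omega_{12}u_2&&=(s_2-1)(s_2+1)u_1=0,\\
c_2(\Omega_{13}-\Omega_{12})&=-c_2\Omega_{12}(s_2+1)&&=-c_1(s_2-1)(s_2+1)=0.
\end{alignat*}
By \eqref{slide} these identities can be moved to any position. So for $j\ne i,i+1$, the elements $\Omega_{ij}+\Omega_{i+1,j}$ and $\Omega_{j,i+1}-\Omega_{ji}$ are both annihilated by $u_i$ on the right and by $c_i$ on the left. The first of them gives (3). The second gives (4), since $\Omega_{i,i+1}u_i=u_i$ and $c_i\Omega_{i,i+1}=-c_i$.

By (1) and (3), $x_j$ commutes with $s_i$ and $\eps_i$ for $i+1<j$. These generate an algebra containing $x_1,\dots,x_{j-1}$, so the $x_j$ commute.
\end{proof}

For the rest of this section $k$ is algebraically closed. Let $\cX_m\subseteq A_m$ be the commutative algebra generated by $x_1,\dots,x_m$, and let $\cY_m\subseteq\cX_m$ consist of the symmetric polynomials in them. Each character of $\cY_m$ is evaluation at a unique multiset $\alpha$ of $m$ elements of $k$. We call the multisets which occur the \emph{weights} of $A_m$. They index the primitive idempotents $e_\alpha$ of the finite-dimensional commutative algebra $\cY_m$.

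For a set $\cS$ of multisets, let $e_m(\cS)$ be the sum of the $e_\alpha$ over the weights $\alpha$ of $A_m$ which lie in $\cS$. By (S2), for $\lambda\vdash m$,
\begin{equation}\label{action}
e_m(\cS)\text{ acts on $S^\lambda$ as $1$ if $\res(\lambda)\in\cS$, and as $0$ otherwise.}
\end{equation}

\begin{lemma}\label{central}
Let $m\ge2$. Suppose that for every weight $\beta$ of $A_{m-2}$ and every adjacent pair $\pi$, we have $\beta\in\cS$ if and only if $\beta+\pi\in\cS$. Then $e_m(\cS)$ is central in $A_m$, and for all $i$,
\begin{equation}\label{natural}
e_m(\cS)u_i=u_ie_{m-2}(\cS),\qquad c_ie_m(\cS)=e_{m-2}(\cS)c_i.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $e_\alpha u_ie_\beta\ne0$. The bimodule $\cX_me_\alpha u_ie_\beta\cX_{m-2}$ contains a common eigenvector $v$ for both actions, say $x_jv=a_jv$ and $vx_j=b_jv$. Since $e_\alpha v=v=ve_\beta$, the $a_j$ form the multiset $\alpha$ and the $b_j$ form $\beta$. As the $x_j$ commute, the relations for $u_i$ in Lemma~\ref{JM}(2)--(4) also hold for $v$. Therefore
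\[
(a_1,\dots,a_m)=(b_1,\dots,b_{i-1},\,a_i,\,a_i+1,\,b_i,\dots,b_{m-2}),
\]
and $\alpha$ is $\beta$ plus an adjacent pair. The same argument applies when $e_\beta c_ie_\alpha\ne0$, with $a_i-1$ in place of $a_i+1$. In both cases $\alpha\in\cS$ if and only if $\beta\in\cS$. Expanding $u_i=\sum e_\alpha u_ie_\beta$ and $c_i=\sum e_\beta c_ie_\alpha$ now gives \eqref{natural}.

Put $e=e_m(\cS)$. By \eqref{natural} it commutes with $\eps_i$, and hence with every element of the bimodule $N=\cX_m\eps_i\cX_m$. Lemma~\ref{JM}(1) gives $s_ix_i=x_{i+1}s_i-1+\eps_i$ and $s_ix_{i+1}=x_is_i+1+\eps_i$, so that
\[
[s_i,x_i+x_{i+1}]=2\eps_i,\qquad [s_i,x_ix_{i+1}]=x_{i+1}\eps_i+\eps_ix_{i+1}.
\]
Thus the subalgebra $\{f\in\cX_m\mid[s_i,f]\in N\}$ contains $x_i+x_{i+1}$, $x_ix_{i+1}$ and all the other $x_j$. It therefore contains $\cY_m$. So $D=[s_i,e]$ lies in $N$ and commutes with $e$, whence $D=eDe+(1-e)D(1-e)$. Both terms vanish because $D=s_ie-es_i$. Hence $e$ commutes with all the generators $s_i$ and $\eps_i$.
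\end{proof}

\begin{lemma}\label{weights}
Every weight of $A_m$ lies in $\cD_s$ for some $s\ge0$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m\le1$ the only weight is $\res(\rho_m)$. Let $m\ge2$, let $\cS$ be the set of multisets lying in no $\cD_s$, and put $e=e_m(\cS)$.

If $\beta$ is a weight of $A_{m-2}$ and $\pi$ is an adjacent pair, then by induction neither $\beta$ nor $\beta+\pi$ lies in $\cS$. So Lemma~\ref{central} applies, with $e_{m-2}(\cS)=0$. Hence $e$ is central and $e\eps_i=0$ for all $i$, so $e$ annihilates the kernel of $A_m\to\HH_m$. On the other hand $e$ kills every $S^\lambda$ with $\lambda\vdash m$, by \eqref{core} and \eqref{action}, so it lies in this kernel by (S1). Thus $e=e^2=0$, and no weight lies in $\cS$.
\end{proof}

\section{Blocks in arbitrary characteristic}\label{sec:blocks}

The field $k$ is again arbitrary. For $r\ge2$ with $\rho_r\in\Lambda_n$, put
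\[
h(r)=(2r-1)+(n-|\rho_r|)=n-\binom{r-1}{2}.
\]
This is an odd integer, and it decreases as $r$ increases. If $p$ is odd, let $\cR_n$ be the set of those $r\ge2$ with $\rho_r\in\Lambda_n$ and $h(r)<p$. If $p$ is $0$ or $2$, let $\cR_n$ be the set of all $r\ge2$ with $\rho_r\in\Lambda_n$.

The first two propositions join blocks.

\begin{proposition}\label{domino}
If $\lambda,\mu\in\Lambda_n$ have the same $2$-core, then $\lambda\sim\mu$.
\end{proposition}

\begin{proof}
We may assume that $\mu$ is obtained from $\lambda\vdash t$ by adding a domino. By Lemma~\ref{scalar}(1), it is enough to find a non-zero homomorphism between the two left standard modules, or between the two right ones.

Suppose that the domino is horizontal, and work first over $\QQ$. Since $s_{t+1}u_{t+1}=u_{t+1}$, the $\fS_{t+2}$-module $W_{t+2}(\lambda)$ is induced from $S^\lambda\boxtimes\triv$. By (S3) there is a non-zero $\fS_{t+2}$-map $\theta\colon S^\mu\to W_{t+2}(\lambda)$. Since $c_{t+1}s_{t+1}=-c_{t+1}$, the composite $c_{t+1}\theta\colon S^\mu\to W_t(\lambda)=S^\lambda$ is an $(\fS_t\times\fS_2)$-map to $S^\lambda\boxtimes\sgn$. It vanishes by (S3).

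Rescale $\theta$ so that its matrix in integral bases has integer entries with greatest common divisor $1$. It then gives a non-zero $\fS_{t+2}$-map over $k$, still with $c_{t+1}\theta=0$. Every $(n,t+2)$-diagram with a cap has the form $\pm d'c_{t+1}w$ with $w\in\fS_{t+2}$. Therefore
\[
W_n(\mu)\longrightarrow W_n(\lambda),\qquad d\otimes v\longmapsto d\,\theta(v),
\]
is a well-defined $A_n$-homomorphism. It is non-zero because $d=u_{n-1}u_{n-3}\cdots u_{t+3}$ (the identity if $n=t+2$) has a left inverse, by \eqref{rel}.

If the domino is vertical, we use right modules and exchange cups with caps. Now $W^{\op}_{t+2}(\lambda)$ is induced from $(S^\lambda)^*\boxtimes\sgn$, so over $\QQ$ it receives a non-zero map $\theta$ from $(S^\mu)^*$. The composite $v\mapsto\theta(v)u_{t+1}$ is a map to $(S^\lambda)^*\boxtimes\triv$, and it vanishes by (S3). As before, $v\otimes d\mapsto\theta(v)d$ gives a non-zero homomorphism $W_n^{\op}(\mu)\to W_n^{\op}(\lambda)$ over $k$.
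\end{proof}

\begin{proposition}\label{merge}
If $\rho_r\in\Lambda_n$ with $r\ge2$ and $r\notin\cR_n$, then $\rho_r\sim\rho_s$ for some $s<r$.
\end{proposition}

\begin{proof}
By hypothesis $p$ is odd and $h(r)\ge p$. Let $\lambda$ be obtained from $\rho_r$ by adding $\max(0,p-2r+1)$ boxes to the first row. This number is even and is at most $n-|\rho_r|$. So $\lambda$ lies in $\Lambda_n$ and has $2$-core $\rho_r$. The hook lengths in the first column of $\lambda$ are
\[
1,\ 3,\ \dots,\ 2r-3,\ \max(2r-1,p),
\]
and one of them is $p$. Remove the corresponding rim hook, which empties the last row, and then add $p$ boxes to the first row. The resulting partition $\mu$ has the same size and $p$-core as $\lambda$. It has at most $r-1$ rows, so its $2$-core is $\rho_s$ with $s<r$. Proposition~\ref{domino} and Lemma~\ref{scalar}(2) give $\rho_r\sim\lambda\sim\mu\sim\rho_s$.
\end{proof}

To separate blocks, we need to recover the staircase from a multiset of residues.

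\begin{lemma}\label{unique}
Let $r\in\cR_n$. If a multiset $\alpha$ of size at most $n$ lies in $\cD_r\cap\cD_s$, then $s=r$.
\end{lemma}

\begin{proof}
If $p$ is $0$ or $2$, put $I=\ZZ$. Suppose that $p$ is odd. The staircase $\rho_r$ has $2r-1$ distinct contents, so $\alpha\in\cD_r$ has at most $h(r)<p$ distinct entries, one of which is $0$. Choose an integer $b$ with $0<b<p$ whose image in $k$ does not occur in $\alpha$, and put $I=\{b-p+1,\dots,b-1\}$.

In every case we can define $\sigma\colon k\to\ZZ$ by sending the image of $j\in I$ to $(-1)^j$, and all other elements to $0$. Then $\sigma(a)+\sigma(a+1)=0$ for each adjacent pair contained in $\alpha$, since for odd $p$ such a pair avoids the image of $b$.

If $s\ge1$, the contents of $\rho_s$ form an interval containing $0$, and their images occur in $\alpha$. For odd $p$ this interval therefore avoids $b$ and $b-p$. So in every case the contents of $\rho_s$ lie in $I$. Summing over $\rho_s$ one antidiagonal at a time, we find
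\[
\sum_{a\in\alpha}\sigma(a)=\sum_{(i,j)\in\rho_s}(-1)^{j-i}=1-2+3-\dots+(-1)^{s-1}s.
\]
The same holds with $r$ in place of $s$. For $s=0,1,2,\dots$ the right-hand side takes the distinct values $0,1,-1,2,-2,\dots$, so $s=r$.
\end{proof}

\begin{proposition}\label{separate}
Let $r\in\cR_n$. There is a central idempotent $z\in A_n$ such that $z(\lambda)=1$ if and only if $\lambda\in\Lambda_n$ has $2$-core $\rho_r$.
\end{proposition}

\begin{proof}
It is enough to find $z$ over the prime field $k_0$ of $k$. Work over an algebraic closure of $k_0$, and put $z_m=e_m(\cD_r)$ for $m\le n$. The Galois group fixes the $x_j$ and preserves $\cD_r$. Hence it fixes $z_m$, which is therefore defined over $k_0$.

Let $2\le m\le n$, let $\beta$ be a weight of $A_{m-2}$, and let $\pi$ be an adjacent pair. If $\beta\in\cD_r$, then clearly $\beta+\pi\in\cD_r$. Conversely, suppose that $\beta+\pi\in\cD_r$. By Lemma~\ref{weights}, $\beta$ lies in some $\cD_s$. Then $\beta+\pi\in\cD_r\cap\cD_s$, and $s=r$ by Lemma~\ref{unique}. So Lemma~\ref{central} applies: each $z_m$ is central, and $z_mu_i=u_iz_{m-2}$.

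An $(n,t)$-diagram $d$ without caps is, up to sign, a product of permutations and cups, so $z_nd=dz_t$. Thus for $\lambda\vdash t$ the element $z=z_n$ acts on $W_n(\lambda)$ by the scalar with which $z_t$ acts on $S^\lambda$. By \eqref{action}, this is $1$ exactly when $\res(\lambda)\in\cD_r$. By \eqref{core} and Lemma~\ref{unique}, that happens exactly when $\lambda$ has $2$-core $\rho_r$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field. Put $\kappa=(1)$ for odd $n$ and $\kappa=(1,1)$ for even $n$. Then the decomposition of $A_n$ into blocks is
\[
A_n=B_n(\kappa)\oplus\bigoplus_{r\in\cR_n}B_n(\rho_r).
\]
For $r\in\cR_n$, the partitions in $\Lambda_n$ belonging to $B_n(\rho_r)$ are those with $2$-core $\rho_r$. All the others belong to $B_n(\kappa)$. In particular:
\begin{enumerate}
\item If $p$ is odd, the sum runs over the $r\ge2$ for which $n-\frac{r(r+1)}2$ is even and non-negative, $2r-1<p$, and $\frac{r(r+1)}2+p-2r>n$. If also $n\ge(p^2+7)/8$, then $A_n$ has a single block.
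\item If $p=0$, $p=2$ or $p>n$, two partitions in $\Lambda_n$ belong to the same block if and only if they have the same $2$-core.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r\in\cR_n$, Propositions~\ref{domino} and~\ref{separate} show that the partitions with $2$-core $\rho_r$ form exactly one class of $\sim$. Any other $\lambda\in\Lambda_n$ is equivalent to its $2$-core $\rho_r$, with $r\notin\cR_n$. If $r\ge2$, Proposition~\ref{merge} replaces this by a smaller staircase $\rho_s$, and $s\notin\cR_n$ because $h$ is decreasing. Repeating this we reach $\rho_0$ or $\rho_1$. Only one of these two lies in $\Lambda_n$, and it is the $2$-core of $\kappa$. So $\lambda\sim\kappa$. Every block has the form $B_n(\lambda)$, and the decomposition follows.

Let $p$ be odd. Since $h(r)$ is also odd, $h(r)<p$ is equivalent to $h(r)<p-1$, which is the inequality $\frac{r(r+1)}2+p-2r>n$. It implies $2r-1<p$, because $2r-1\le h(r)$. Moreover, if $r\in\cR_n$ then $2\le r\le(p-1)/2$, and so
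\[
n=h(r)+\binom{r-1}{2}\le p-2+\frac{(p-3)(p-5)}8=\frac{p^2-1}8.
\]
Thus $\cR_n$ is empty when $n\ge(p^2+7)/8$, which proves (1). In each case of (2), the set $\cR_n$ contains every $r\ge2$ with $\rho_r\in\Lambda_n$, and the claim follows.
\end{proof}

Part (1) is the main theorem of \cite{BCD}. Part (2) for $p=0$ or $p>n$ is the block classification of \cite[Theorem 1]{Cou}. For $p=2$ the signs disappear, and part (2) describes the blocks of the Brauer algebra with parameter zero.

\end{document}
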